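\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\title{{\bf The best constant in the estimate of the maximal Riesz transform by the Riesz transform}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{teo}{Theorem}
\newtheorem{lemma}[teo]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{{\mathbb R}^n}
\newcommand{\T}{\mathbb{T}}

\begin{document}
\maketitle

\begin{abstract}
We show that the best constant in the inequality $\|R_j^\star f\|_p\le C\|R_jf\|_p$ of Mateu and Verdera is $p/(p-1)$ for $2\le p\le\infty$, in every dimension $n$. In particular, the maximal Hilbert transform has norm exactly $2$ on $L^2$. For $1<p<2$ the best constant is comparable to $(p-1)^{-1}+n^{-3/2}(p-1)^{-2}$, uniformly in $p$ and $n$.
\end{abstract}

\section{Introduction}

The truncations of the $j$-th Riesz transform on $\Rn$, $1\le j\le n$, are
$$
R_j^tf(x)=c_n\int_{|y|>t}f(x-y)\frac{y_j}{|y|^{n+1}}\,dy,\qquad c_n=\frac{\Gamma(\frac{n+1}2)}{\pi^{(n+1)/2}}\,,
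$$
and the maximal Riesz transform is $R_j^\star f=\sup_{t>0}|R_j^tf|$. The Riesz transform $R_j$ has multiplier $-i\xi_j/|\xi|$; for $f\in L^1$ we regard $R_jf$ as a distribution. Mateu and Verdera \cite[Theorem 1]{MV} proved that
\begin{equation}\label{main}
\|R_j^\star f\|_p\le C\,\|R_jf\|_p,\qquad 1<p\le\infty\,.
\end{equation}
Let $C_{p,n}$ be the least constant for which \eqref{main} holds whenever $f$ lies in some $L^q(\Rn)$, $1\le q<\infty$, and $R_jf\in L^p(\Rn)$. The subject of this note is the size of $C_{p,n}$. We write $p'=p/(p-1)$.

Inequality \eqref{main} was extended to other kernels in \cite{MOV} and \cite{MOPV}. The second of these papers controls $R_j^\star f$ by the iterated Hardy--Littlewood maximal function of $R_jf$, which gives $C_{p,n}\le C_n(p')^2$. Kucharski and Wr\'obel \cite{KW} found the first bound independent of the dimension, $C_{2,n}\le 2\cdot10^8$. Liu, Melentijevi\'c and Zhu \cite{LMZ} obtained, for $p\ge2$, the bound $(2+1/\sqrt2)^{2/p}$ if $n\ge2$ and $(15/4)^{2/p}$ if $n=1$. For $1<p<2$, Kucharski, Wr\'obel and Zienkiewicz \cite{KWZ} proved that $C_{p,n}\le C(p')^{5/2}$. Other proofs of dimension-free bounds appear in \cite{KK} and \cite{CLSY}. Our first result is that for $p\ge2$ one may take the constant of Doob's martingale inequality.

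\begin{teo}\label{T1}
Let $n\ge1$ and $2\le p\le\infty$. If $f\in L^q(\Rn)$ for some $1\le q<\infty$, then
$$
\|R_j^\star f\|_p\le\frac p{p-1}\,\|R_jf\|_p\,.
$$
\end{teo}

This constant cannot be lowered in any dimension.

\begin{teo}\label{T2}
For $n\ge1$ and $1<p\le\infty$ we have $C_{p,n}\ge p'$. Hence $C_{p,n}=p'$ for $2\le p\le\infty$. Moreover,
$$
\sup_{0\ne f\in L^2(\Rn)}\frac{\|R_j^\star f\|_2}{\|f\|_2}=2\,.
$$
\end{teo}

For $n=1$ the last assertion gives the norm of the maximal Hilbert transform on $L^2(\R)$. The lower bound $p'$ comes from imitating a martingale at widely separated scales. This mechanism is known: see Madrid \cite{Ma} and Ciccone, Hormozi, Madrid, Niksi\'nski and Wr\'obel \cite{CHMNW}, who treat Hardy--Littlewood and semigroup maximal operators. What is special to the Riesz transform is the upper bound. Indeed, it is shown in \cite{CHMNW} that for $n\ge2$ and $1<p<\infty$ the centered Hardy--Littlewood operator has norm strictly greater than $p'$.

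It is natural to ask if $C_{p,n}=p'$ for all $p>1$. This is false in every dimension, and the next result finds the order of $C_{p,n}$ in both parameters.

\begin{teo}\label{T3}
There are absolute constants $c,C>0$ such that, for $n\ge1$ and $1<p<2$,
$$
\max\Big\{p',\ c\,\frac{(p')^2}{n^{3/2}}\Big\}\le C_{p,n}\le p'+C\Big(\frac{\log(2n)}{n^{1/4}}\,p'+\frac{(p')^2}{n^{3/2}}\Big)\,.
$$
Consequently $C_{p,n}\simeq p'+n^{-3/2}(p')^2$ for all $n\ge1$ and $1<p\le\infty$.
\end{teo}

Thus the best dimension-free constant is comparable to $(p')^2$, so the exponent $5/2$ of \cite{KWZ} can be replaced by $2$ and by nothing smaller. Also, as $n\to\infty$ the ratio $C_{p,n}/p'$ tends to $1$ if and only if $p'=o(n^{3/2})$. For fixed $p$ the corresponding limit for the Hardy--Littlewood operator was found in \cite{CW} and \cite{CHMNW}. We do not determine the exact value of $C_{p,n}$ for $1<p<2$, and we do not know how far below $2$, if at all, the equality $C_{p,n}=p'$ persists.

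Each theorem is proved in its own section. The letters $c$ and $C$ stand for positive absolute constants, which may change from line to line, and $\simeq$ means comparability up to such constants. We put $\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$. For $k\in L^1(\Rn)$ we write
$$
k_t(x)=t^{-n}k(x/t),\qquad M_kf=\sup_{t\in\mathbb Q,\ t>0}|k_t*f|\,,
$$
and $\|M_k\|_p$ is the norm of $M_k$ on $L^p(\Rn)$. The unit ball is $B$, and $\omega$ is the surface measure of the unit sphere ($\omega=2$ if $n=1$).

\section{Proof of Theorem 1}

We start from a known factorization. It goes back to \cite[Lemma 4]{MV}. The multiplier was computed in \cite[Corollary 3.3]{KW}, and the kernel, with its positivity, in \cite[Theorem 2]{LMZ}.

\begin{lemma}[\cite{KW}, \cite{LMZ}]\label{fact}
The function
\begin{equation}\label{h}
h(x)=\frac{2c_n}{\pi}\int_0^{\min(1,1/|x|)}\frac{s^n\,ds}{\sqrt{1-s^2}\,\sqrt{1-s^2|x|^2}}
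\end{equation}
has integral $1$ and Fourier transform
\begin{equation}\label{hhat}
\widehat h(\xi)=1-c_n\int_0^{|\xi|}\widehat{\chi_B}(re_1)\,dr\,.
\end{equation}
For every Schwartz function $f$ and every $t>0$ one has $R_j^tf=h_t*R_jf$.
\end{lemma}

In \cite{LMZ} the kernel is written, for $|x|<1$, as a multiple of ${}_2F_1(\frac12,\frac{n+1}2;\frac{n+2}2;|x|^2)$, and $h(x)=|x|^{-n-1}h(x/|x|^2)$ for $|x|>1$. Euler's integral turns this into \eqref{h}.

The function $h$ has a logarithmic singularity on the unit sphere and decays like $|x|^{-n-1}$, so $h\in L^r$ for $1\le r<\infty$. By density, $R_j^tf(x)=h_t*R_jf(x)$ for all $x$ and $t$ if $f\in L^q$, $1<q<\infty$. If $f\in L^1$ and $R_jf\in L^p$ with $p>1$, the same follows by mollifying $f$. Both sides are continuous in $t$, and so
$$
R_j^\star f=M_h(R_jf)\,.
$$
Every $g$ with $\widehat g\in C_c^\infty(\{\xi_j\ne0\})$ is $R_jf$ for a Schwartz function $f$, and such $g$ are dense in $L^p$ for $1<p<\infty$. Therefore
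\begin{equation}\label{norm}
C_{p,n}=\|M_h\|_p,\qquad 1<p<\infty\,.
\end{equation}
The case $p=\infty$ of Theorem~\ref{T1} is clear from $\|h\|_1=1$. The remaining cases rest on the following property of $h$.

\begin{lemma}\label{key}
For all $s,t>0$ we have $h_s*h_t\le h_s+h_t$ almost everywhere.
\end{lemma}

\begin{proof}
Fix $t$ and set $D_s=h_s+h_t-h_s*h_t\in L^1(\Rn)$. Put
$$
b_\sigma=\sigma^{-n}\chi_{\sigma B},\qquad \phi_t=\int_0^tb_\sigma\,d\sigma\,.
$$
By \eqref{hhat}, $1-\widehat{h_t}(\xi)=c_n|\xi|\,\widehat{\phi_t}(\xi)$. Since $\widehat{D_s}=1-(1-\widehat{h_s})(1-\widehat{h_t})$, we obtain the identity of distributions
\begin{equation}\label{D}
D_s=\delta_0+c_n^2\int_0^sb_\sigma*\Delta\phi_t\,d\sigma\,.
\end{equation}
The integrable function $\phi_t$ equals $\int_{|x|}^t\sigma^{-n}d\sigma$ for $0<|x|<t$ and vanishes for $|x|\ge t$. Hence, on $\Rn\setminus\{0\}$,
$$
\Delta\phi_t=|x|^{-n-1}\chi_{tB}+t^{-n}\,dS_t\ge0\,,
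$$
where $dS_t$ is surface measure on $\{|x|=t\}$. Also, $\Delta\phi_t$ has compact support and annihilates constants.

We claim that
\begin{equation}\label{sign}
b_\sigma*\Delta\phi_t\ge0\ \text{ on }\{|x|>\sigma\},\qquad b_\sigma*\Delta\phi_t\le0\ \text{ on }\{|x|<\sigma\}\,.
\end{equation}
Let $\psi\ge0$ be a test function, so that $\langle b_\sigma*\Delta\phi_t,\psi\rangle=\langle\Delta\phi_t,b_\sigma*\psi\rangle$. If $\psi$ is supported in $\{|x|>\sigma\}$, then $b_\sigma*\psi$ is non-negative and vanishes near the origin. If $\psi$ is supported in $\{|x|<\sigma\}$, then $b_\sigma*\psi-\sigma^{-n}\int\psi$ is non-positive and vanishes near the origin. This proves \eqref{sign}.

From \eqref{D} and the first half of \eqref{sign} we get $D_s\ge0$ on $\{|x|>s\}$. From the second half we get $D_s\ge D_S$ on $\{|x|<s\}$ for each $S>s$. As $S\to\infty$, $\widehat{D_S}$ converges boundedly and pointwise to $\widehat{h_t}$, so $D_S\to h_t$ as distributions. Thus $D_s\ge h_t\ge0$ on $\{|x|<s\}$.
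\end{proof}

Let $g\ge0$ be bounded with compact support, let $t_1,\dots,t_N>0$, and set
$$
G=\max\{g,\ h_{t_1}*g,\dots,h_{t_N}*g\}\in L^1\cap L^\infty\,.
$$
By monotone convergence it suffices to show that $\|G\|_p\le p'\|g\|_p$ for $2\le p<\infty$. We derive this from an estimate on level sets. Its proof begins with the classical linearization and $TT^*$ argument of Kolmogorov, Seliverstov and Plessner.

\begin{lemma}\label{level}
For every $\lambda>0$,
$$
\int_{\{G>\lambda\}}(G-g)^2\le\int_{\{G>\lambda\}}(g-\lambda)^2\,.
$$
\end{lemma}

\begin{proof}
The set $E=\{G>\lambda\}$ has finite measure. Put $v=(G-g)\chi_E$, and split $v=v_1+\dots+v_N$ into non-negative functions such that $G=h_{t_i}*g$ wherever $v_i\ne0$. Let $w=\sum_ih_{t_i}*v_i$. Then $w\ge0$ and $\int w=\int v$. Since $h$ is even, Lemma~\ref{key} gives
$$
\|w\|_2^2=\sum_{i,l}\langle h_{t_i}*h_{t_l}*v_i,v_l\rangle\le\sum_{i,l}\big(\langle h_{t_i}*v_i,v_l\rangle+\langle v_i,h_{t_l}*v_l\rangle\big)=2\langle w,v\rangle\,,
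$$
that is, $\|w-v\|_2\le\|v\|_2$. On the other hand, $\int vG=\int wg$, and so
$$
\|v\|_2^2=\int v\,(G-g)=\int(w-v)\,g=\int(w-v)(g-\lambda)\,.
$$
Outside $E$ we have $w-v=w\ge0$ and $g\le G\le\lambda$, so the last integrand is non-positive there. Therefore
$$
\|v\|_2^2\le\|w-v\|_2\,\|(g-\lambda)\chi_E\|_2\le\|v\|_2\,\|(g-\lambda)\chi_E\|_2\,.\qedhere
$$
\end{proof}

Lemma~\ref{level} says that $\int_{\{G>\lambda\}}(G-\lambda)(2g-G-\lambda)\ge0$. For $p>2$, multiply by $\lambda^{p-3}$ and integrate over $\lambda>0$. Since
$$
\int_0^G\lambda^{p-3}(G-\lambda)(2g-G-\lambda)\,d\lambda=\frac2{p-2}\Big(\frac{gG^{p-1}}{p-1}-\frac{G^p}p\Big)\,,
$$
Fubini's theorem yields $\int G^p\le p'\int gG^{p-1}$. H\"older's inequality now gives $\|G\|_p\le p'\|g\|_p$. Letting $p\to2$ covers the case $p=2$, and Theorem~\ref{T1} is proved.

\section{Proof of Theorem 2}

The case $p=\infty$ follows from $R_j^\star f\ge|R_jf|$, so let $1<p<\infty$. For a function $P$ on the torus $\T^N$, with normalized measure, and $0\le i\le N$, let $E_iP$ be its integral in the variables $\theta_{i+1},\dots,\theta_N$. We need the sharpness of Doob's inequality in the following form.

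\begin{lemma}\label{doob}
For each $\epsilon>0$ there are $N$ and a trigonometric polynomial $P$ on $\T^N$ with mean zero such that $\|\max_i|E_iP|\,\|_p>(p'-\epsilon)\|P\|_p$.
\end{lemma}

\begin{proof}
Take an arc $I\subset\T$ of measure $r<1$. Let $\nu(\theta)\in\{0,\dots,N\}$ be the largest $i$ such that $\theta_1,\dots,\theta_i\in I$, and set $P=r^{-\nu/p}$. For $i<N$ the set $\{\nu=i\}$ has measure $r^i(1-r)$, and on it
$$
E_iP\ge r^{-i/p}(1-r)\sum_{l=0}^{N-i-1}r^{l/p'}\,.
$$
Since $\|P\|_p^p=N(1-r)+1$, it follows that
$$
\liminf_{N\to\infty}\frac{\|\max_iE_iP\|_p}{\|P\|_p}\ge\frac{1-r}{1-r^{1/p'}}\,,
$$
and the right side tends to $p'$ as $r\to1$. For fixed $r$ the mean of $P$ is bounded in $N$ while $\|P\|_p\to\infty$, so subtracting the mean does not affect this lower limit. Finally, approximate in $L^p$ by trigonometric polynomials.
\end{proof}

We transfer $P$ to $\Rn$ by lacunary frequencies, as in \cite{Bo}. Fix a Schwartz function $\psi\ne0$ with $\widehat\psi$ compactly supported. For a large integer $a$ put
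$$
\Theta(x)=(ax_j,a^2x_j,\dots,a^Nx_j),\qquad g=\psi\cdot(P\circ\Theta),\qquad t_i=a^{-i-1/2}\,.
$$
A non-trivial character of $\T^N$ whose last variable is $\theta_m$ becomes, on composition with $\Theta$, an exponential $e^{i\lambda x_j}$ with $|\lambda|$ of order $a^m$. As $a\to\infty$, the number $\widehat h(t_i\lambda e_j)$ tends to $1$ if $m\le i$ and to $0$ if $m>i$. Moreover,
$$
\big\|h_t*(\psi e^{i\lambda x_j})-\widehat h(t\lambda e_j)\,\psi e^{i\lambda x_j}\big\|_p\le\int h_t(y)\,\|\psi(\cdot-y)-\psi\|_p\,dy\,,
$$
which tends to $0$ with $t$, uniformly in $\lambda$. Hence
$$
\|h_{t_i}*g-\psi\cdot(E_iP)\circ\Theta\|_p\to0,\qquad 0\le i\le N\,.
$$
For continuous $F$ on $\T^N$ we have $\int|\psi|^p\,F\circ\Theta\to\|\psi\|_p^p\int_{\T^N}F$, since this holds for characters by the Riemann--Lebesgue lemma. We conclude that $\|M_hg\|_p>(p'-\epsilon)\|g\|_p$ for large $a$. By \eqref{norm}, $C_{p,n}\ge p'$.

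Now take $p=2$. The support of $\widehat g$ lies in finitely many balls of fixed radius, whose centers go to infinity along the $\xi_j$-axis. Thus $g=R_jf$ with $\widehat f=i|\xi|\xi_j^{-1}\widehat g$, and $\|f\|_2/\|g\|_2\to1$. So the norm of $R_j^\star$ on $L^2$ is at least $2$. It is at most $2$ by Theorem~\ref{T1}, because $\|R_jf\|_2\le\|f\|_2$.

\section{Proof of Theorem 3}

The \emph{profile} of a radial function $k\in L^1(\Rn)$ is the function $\kappa\in L^1(\R)$ defined by
$$
k(x)=\frac{\kappa(\log|x|)}{\omega|x|^n}\,.
$$
Then $\|k\|_1=\|\kappa\|_1$, and $k_t$ has profile $\kappa(\cdot-\log t)$. We write $\|\kappa\|_{(p)}=\|M_k\|_p$. This quantity is subadditive over series that converge in $L^1(\R)$.

Formula \eqref{h} expresses $h$ as an average of dilates of $c_n(1-|x|^2)^{-1/2}\chi_B$. The substitution $s=e^{-u}$ shows that the profile of $h$ is $\eta=\alpha*\beta$, where
$$
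\alpha(u)=\frac2\pi\,\frac{\chi_{(0,\infty)}(u)}{\sqrt{e^{2u}-1}},\qquad\beta(u)=c_n\omega\,\frac{e^{nu}\chi_{(-\infty,0)}(u)}{\sqrt{1-e^{2u}}}\,.
$$
Both $\alpha$ and $\beta$ have integral $1$, and $c_n\omega\simeq\sqrt n$.

\medskip
We begin with the lower bound. If $2|u|\le v\le1/n$, then $\alpha(u+v)\beta(-v)\ge c\sqrt n/v$. Integrating in $v$ gives $\eta(u)\ge c\sqrt n\log\frac1{2n|u|}$ for $|u|<\frac1{2n}$. If $|y|<\frac1{4n}$, then $|\log|e_1-y||\le2|y|$ and $|e_1-y|^n\le2$. Therefore
\begin{equation}\label{hlow}
h(e_1-y)\ge\frac{c\sqrt n}{\omega}\log\frac1{4n|y|},\qquad|y|<\frac1{4n}\,.
\end{equation}
Let $1<S<R$ and $g(x)=|x|^{-n/p}\chi_{\{1/R<|x|<R\}}$. For $S/R<|x|<R/S$ we have
$$
M_hg(x)\ge h_{|x|}*g(x)\ge|x|^{-n/p}\int_{1/S<|y|<S}h(e_1-y)\,|y|^{-n/p}\,dy\,.
$$
Compare the $L^p$ norms, and let $R\to\infty$ and then $S\to\infty$. By \eqref{norm} and \eqref{hlow},
$$
C_{p,n}\ge c\sqrt n\int_0^{1/4n}r^{n/p'}\log\frac1{4nr}\,\frac{dr}r=c\,(4n)^{-n/p'}\,\frac{(p')^2}{n^{3/2}}\,.
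$$
If $p'\ge n^{3/2}$, the factor $(4n)^{-n/p'}$ is bounded below. If $p'<n^{3/2}$, then $C_{p,n}\ge p'\ge n^{-3/2}(p')^2$ by Theorem~\ref{T2}. The lower bound follows.

\medskip
For the upper bound we split $\eta$ by frequency. Frequencies up to about $\sqrt n$ are handled by comparison with the heat semigroup, in the spirit of \cite{SS} and \cite{CW}. The Gaussian $(n/2\pi)^{n/2}e^{-n|x|^2/2}$ has profile
$$
\gamma(u)=\gamma(0)\exp\Big(-\frac n2\,(e^{2u}-1-2u)\Big)\,,
$$
with $\gamma(0)\simeq\sqrt n$ by Stirling's formula. The heat maximal operator has norm at most $p'$ on $L^p(\Rn)$, by the theorem of Rota and Stein (see \cite[Chapter IV, \S4]{St} or \cite[Section 2.1]{CHMNW}). Hence
\begin{equation}\label{heat}
\|\kappa\|_{(p)}\le p'\,\|\nu\|_1\qquad\text{if }\nu\ge0\text{ and }|\kappa|\le\nu*\gamma\,.
\end{equation}

\begin{lemma}\label{low}
If $\kappa,\kappa'\in L^1(\R)$, then $\|\kappa\|_{(p)}\le Cp'\big(\|\kappa\|_1+n^{-1/2}\|\kappa'\|_1\big)$.
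\end{lemma}

\begin{proof}
Let $\delta=n^{-1/2}$ and $\nu(v)=|\kappa(v)|+\int_{v-\delta}^{v+\delta}|\kappa'|$. Then $|\kappa(u)|\le\nu(v)$ whenever $|u-v|\le\delta$. Since $\gamma\ge c/\delta$ on $[-\delta,\delta]$, we get $|\kappa|\le C\nu*\gamma$. Now apply \eqref{heat}.
\end{proof}

High frequencies are very small on $L^2$, as one sees by the Mellin transform method of Cowling and Mauceri \cite{CM}. The next lemma carries this gain down to $p$ near $1$. The factor $1/L$ in it is what produces the exponent $3/2$ in the theorem. The Calder\'on--Zygmund decomposition with boxes used in the proof follows Janakiraman \cite{Ja}.

\begin{lemma}\label{high}
There is an absolute constant $C_0\geq 16$ with the following property. Let $K\ge C_0$, and let $\kappa\in L^1(\R)$ have Fourier transform supported in $\{K\le|\tau|\le4K\}$. Put $A=\|\widehat\kappa\|_1$ and $L=n\log(1+K/n)$. Then
$$
\|\kappa\|_{(p)}\le CA\log(nK)\,\frac{p'}L\,e^{-cL/p'},\qquad1<p\le2\,.
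$$
\end{lemma}

\begin{proof}
Let $k$ be the kernel with profile $\kappa$.

\emph{The $L^2$ estimate.} By Fourier inversion, $k(x)=\frac1{2\pi\omega}\int\widehat\kappa(\tau)|x|^{-n+i\tau}d\tau$ for $x\neq0$. The classical formula for the Fourier transform of $|x|^{-n+i\tau}$ gives
$$
\widehat k(\xi)=\frac1{2\pi}\int\widehat\kappa(\tau)\rho_n(\tau)|\xi|^{-i\tau}d\tau,\qquad\rho_n(\tau)=2^{i\tau-1}\,\frac{\Gamma(\frac n2)\Gamma(\frac{i\tau}2)}{\Gamma(\frac{n-i\tau}2)}\,.
$$
Indeed, the inverse transforms of the two sides agree off the origin, so the two sides differ by a polynomial, and both vanish at infinity. It follows that
$$
M_kf\le\int|\widehat\kappa(\tau)\rho_n(\tau)|\,|(-\Delta)^{-i\tau/2}f|\,d\tau\,,
$$
and so $\|M_k\|_2\le A\sup_{|\tau|\ge K}|\rho_n(\tau)|$. Standard identities for $\Gamma$ give
$$
|\rho_1(\tau)|^2=\frac\pi{2|\tau|}\coth\frac{\pi|\tau|}2,\qquad|\rho_2(\tau)|=\frac1{|\tau|},\qquad|\rho_{l+2}(\tau)|^2=\frac{|\rho_l(\tau)|^2}{1+\tau^2/l^2}\,.
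$$
Thus, for $|\tau|\ge K\ge16$,
$$
|\rho_n(\tau)|\le K^{-1/4}\prod_l(1+K^2/l^2)^{-1/2}\,,
$$
where $l$ runs over the integers in $[1,n-2]$ with the parity of $n$. Let $m=\min(n,K)$. If $n\ge3$, at least $cm$ of these integers are at most $m$, and $m\log(1+K^2/m^2)\ge L\log2$. If $n\le2$, then $L\le C\log K$. In both cases
\begin{equation}\label{L2}
\|M_k\|_2\le Ae^{-N},\qquad N=c_1L\,,
\end{equation}
with an absolute $c_1>0$. Since $L\ge\log(1+K)$, we can choose $C_0$ so that $N\ge2$.

\emph{The kernel estimate.} We have $\|\kappa\|_\infty\le A$ and $\|\kappa'\|_\infty\le4KA$. Hence, for all $t$,
$$
|k_t(x)|\le\frac A{\omega|x|^n},\qquad|\nabla k_t(x)|\le\frac{(n+4K)A}{\omega|x|^{n+1}}\,.
$$
Let $Q$ be a box with side lengths in $[\ell,2\ell]$. Move each face outwards by $\ell/n$ to obtain a box $Q^*$; then $|Q^*|\le e^2|Q|$. We claim that
\begin{equation}\label{horm}
\int_{\Rn\setminus Q^*}\sup_t|k_t(x-y)-k_t(x-y')|\,dx\le H,\qquad y,y'\in Q\,,
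\end{equation}
where $H=CA\log(nK)\ge A$. Put $R=2\sqrt n\,\ell\,(n+4K)$. If $x\notin Q^*$ and $|x-y|\le2R$, then $|x-y|$ and $|x-y'|$ lie in $[\ell/n,3R]$. By the size bound, these $x$ contribute at most $2A\log(3Rn/\ell)$. If $|x-y|>2R$, then $x$ is at distance more than $R$ from the segment $[y,y']$. Integrating the gradient bound, first in $x$ and then along the segment, we see that these $x$ contribute at most $|y-y'|(n+4K)A/R\le A$. This proves \eqref{horm}.

\emph{The $L^p$ estimate.} Let $T=H^{-1}M_k$, $1<p\le3/2$ and $f\in L^p$. For $a>0$ set
$$
I(a)=\int\min\{|f|,|f|^2/a\},\qquad\lambda=ae^{-2N},\qquad\Lambda=ae^{-N}\,.
$$
Refine the dyadic grid by halving one coordinate at a time. Every box in the resulting filtration has side lengths in some $[\ell,2\ell]$ and has half the measure of its parent. Apply the Calder\'on--Zygmund decomposition at height $a$, in this filtration, to $f\chi_{\{|f|>a\}}$, and add $f\chi_{\{|f|\le a\}}$ to the good part. We obtain $f=g+\sum_Qb_Q$, where $b_Q$ is supported in $Q$ and has mean zero, and
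$$
\|g\|_2^2\le6aI(a),\qquad\sum_Q\|b_Q\|_1\le2I(a),\qquad\sum_Q|Q|\le I(a)/a\,.
$$
Pointwise,
$$
\min\{\Lambda,(Tf-\lambda)_+\}\le\frac{(Tg)^2}\lambda+\sum_Q\big(\Lambda\chi_{Q^*}+\chi_{\Rn\setminus Q^*}Tb_Q\big)\,.
$$
By \eqref{L2} and \eqref{horm} we therefore have
\begin{equation}\label{trunc}
\int\min\{\Lambda,(Tf-\lambda)_+\}\,dx\le CI(a)\,.
\end{equation}
Multiply \eqref{trunc} by $\Lambda^{p-1}$ and integrate against $da/a$. The integrand in \eqref{trunc} is at least $Tf(x)/2$ when $Tf(x)\le\Lambda\le e^NTf(x)/2$, and this range of $a$ has logarithmic length $N-\log2$. Hence
$$
\frac{N-\log2}2\,\|Tf\|_p^p\le Ce^{-N(p-1)}\Big(\frac1{p-1}+\frac1{2-p}\Big)\|f\|_p^p\,.
$$
With $z=N/p'$ this gives
$$
\|T\|_p\le Cz^{-1/p}e^{-z}\le Cz^{-1}e^{-z/2}\,,
$$
which is the assertion for $p\le3/2$. For $3/2<p\le2$, linearize the supremum and interpolate between $p=3/2$ and \eqref{L2}. This yields $\|T\|_p\le Ce^{-N/6}$, which suffices because $p'\simeq1$ in that range.
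\end{proof}

We can now estimate $C_{p,n}=\|\eta\|_{(p)}$. Fix a Schwartz function $\Phi$ on $\R$ with $\chi_{[-1,1]}\le\widehat\Phi\le\chi_{[-2,2]}$. Put $\Phi^K(u)=K\Phi(Ku)$ and $K_0=C_0\sqrt n$. Then, with convergence in $L^1(\R)$,
\begin{equation}\label{split}
\eta=\alpha*\gamma+\alpha*\zeta+\sum_{K=K_0,2K_0,4K_0,\dots}\kappa_K\,,
\end{equation}
where
$$
\zeta=\beta*\Phi^{K_0}-\gamma,\qquad\kappa_K=\eta*(\Phi^{2K}-\Phi^K)\,.
$$
By \eqref{heat}, the first term satisfies $\|\alpha*\gamma\|_{(p)}\le p'$.

The functions $\alpha$ and $\beta$ are monotone on their supports, with $\alpha(u)\le C|u|^{-1/2}$ and $\beta(u)\le C\sqrt n\,|u|^{-1/2}$. Consequently
\begin{equation}\label{mod}
\|\alpha(\cdot-v)-\alpha\|_1\le C|v|^{1/2},\qquad\|\beta(\cdot-v)-\beta\|_1\le C|nv|^{1/2}\,.
\end{equation}
The bounds $\beta(u)|u|^{1/2}\le C\sqrt n\,e^{-n|u|}(1+|u|)^{1/2}$ and $\gamma(u)\le C\sqrt n\,e^{-cn\min(u^2,|u|)}$ give
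$$
\int\beta\,|u|^{1/2}\le Cn^{-1/2},\qquad\int\gamma\,|u|^{1/2}\le Cn^{-1/4},\qquad\int|\gamma'|\,|u|^{1/2}=\frac12\int\gamma\,|u|^{-1/2}\le Cn^{1/4}\,.
$$
In the last formula we integrated by parts, using that $\gamma$ is monotone on each side of $0$. Since $K_0\simeq\sqrt n$, it follows that $\int|\zeta||u|^{1/2}\le Cn^{-1/4}$ and $\int|\zeta'||u|^{1/2}\le Cn^{1/4}$. Both $\zeta$ and $\zeta'$ have integral zero, so \eqref{mod} yields $\|\alpha*\zeta\|_1\le Cn^{-1/4}$ and $\|\alpha*\zeta'\|_1\le Cn^{1/4}$. By Lemma~\ref{low},
$$
\|\alpha*\zeta\|_{(p)}\le Cn^{-1/4}p'\,.
$$

It remains to treat the series in \eqref{split}. Taking $v=\pi/\tau$ in \eqref{mod}, we find that
$$
|\widehat\eta(\tau)|\le C|\tau|^{-1/2}\min\{1,(n/|\tau|)^{1/2}\}\,.
$$
So Lemma~\ref{high} applies to $\kappa_K$ with $A\le C\min(K,n)^{1/2}$. If $K\le n$, then $L\simeq K$, and
$$
\sum_{K\le n}\|\kappa_K\|_{(p)}\le Cp'\log(2n)\sum_KK^{-1/2}\le C\,\frac{\log(2n)}{n^{1/4}}\,p'\,.
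$$
For each $i\ge1$ at most one $K$ satisfies $2^{i-1}n<K\le2^in$. For that $K$ we have $L\simeq ni$ and $\log(nK)\le C(i+\log(2n))$. Hence
$$
\sum_{K>n}\|\kappa_K\|_{(p)}\le\frac{Cp'}{\sqrt n}\sum_{i\ge1}\Big(1+\frac{\log(2n)}i\Big)e^{-cni/p'}\le\frac{Cp'}{\sqrt n}\Big(\log^2(2n)+\frac{p'}n\Big)\,,
$$
as one sees by separating the terms with $i\le\log(2n)$ from the rest. Since $n^{-1/2}\log^2(2n)\le Cn^{-1/4}\log(2n)$, adding these estimates gives the upper bound in Theorem~\ref{T3}. For $p\ge2$, the last assertion of the theorem follows from Theorem~\ref{T2}.

\end{document}
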